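\documentclass[11pt]{article}

\usepackage[a4paper,bottom=3.5cm,top=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ret}{ret}
\newcommand{\pcol}[1]{$\oplus #1$-\textsc{Colouring}}
\newcommand{\pis}{$\oplus$\textsc{IndSet}}
\newcommand{\parityP}{\oplus\mathrm{P}}
\let\phi=\varphi

\newcommand{\prob}[3]{\begin{description}\setlength{\itemsep}{0pt}
\item[\normalfont\itshape Name.] #1
\item[\normalfont\itshape Instance.] #2
\item[\normalfont\itshape Output.] #3
\end{description}}

\title{The complexity of parity homomorphism to trees:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fix a tree $H$, and consider the problem of deciding whether a graph $G$ has an odd number of homomorphisms to $H$. Faben and Jerrum proved that this problem is solvable in polynomial time if $H$ reduces by involutions to at most one vertex, and is $\parityP$-complete otherwise.

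We give a short elementary proof, which applies equally to forests. Earlier proofs select a gadget by examining the degrees along a path in $H$, and then evaluate a count of its colourings. We instead exhibit two gadgets whose counts differ by one, and use the one whose count is even.
\end{abstract}

\section{Graph homomorphism}\label{secIntro}

Many counting problems on graphs ask for the number of ways to label the vertices so that adjacent vertices receive compatible labels. If compatibility is itself recorded by a graph $H$, the labellings are homomorphisms to $H$. Our graphs are finite and undirected. They may have loops, but have no parallel edges; trees and forests are loop-free.

\begin{defn}
An \emph{$H$-colouring} of $G$, or \emph{homomorphism} from $G$ to $H$, is a function $V(G)\to V(H)$ that sends edges to edges. We call the vertices of $H$ \emph{colours}, and write $\hom(G,H)$ for the number of $H$-colourings of $G$.
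\end{defn}

For fixed $H$, the complexity of deciding whether an $H$-colouring exists was classified by Hell and Ne\v{s}et\v{r}il~\cite{HN}, and that of computing $\hom(G,H)$ by Dyer and Greenhill~\cite{DG}. Faben and Jerrum~\cite{FJ} began the study of the following variant.

\prob{\pcol{H}.}{A graph $G$.}{$\hom(G,H)$ modulo 2.}

They conjectured a dichotomy for all $H$ and proved it for trees (Theorem~\ref{thmMain} below). G\"obel, Goldberg and Richerby extended it to cactus graphs~\cite{GGRcactus} and square-free graphs~\cite{GGRsquare}, and Focke, Goldberg, Roth and \v{Z}ivn\'y to $K_4$-minor-free graphs~\cite{FGRZ}. For arbitrary prime moduli, G\"obel, Lagodzinski and Seidel~\cite{GLS} treated trees, Kazeminia and Bulatov~\cite{KB} treated square-free graphs, and Bulatov and Kazeminia~\cite{BK} settled the general case.

Our purpose is to simplify the proof for trees. The most direct existing proofs have two parts: pinning vertices to prescribed colours, and a gadget reduction from counting independent sets.

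In \cite{FJ,GGRsquare,GLS}, pinning is derived from a modular form of a theorem of Lov\'asz~\cite{Lov}, together with an algebra of ``implementable vectors''. A shorter method is to attach a copy of $H$ to the instance and isolate its injective colourings by M\"obius inversion. It is due to Bulatov and Dalmau~\cite{BD}, and was adapted to prime moduli in~\cite{BK}. We use their idea. Modulo 2, the inversion can be replaced by the fact that a non-empty finite set has an even number of subsets.

The new idea is in the second part. Faben and Jerrum choose two vertices of even degree with only vertices of odd degree between them, and then count walks, with separate cases for short paths. The alternative proof for trees in~\cite{GGRsquare} also starts from two vertices of even degree, and analyses a ``caterpillar'' gadget along a path joining them. We keep the shape of the Faben--Jerrum gadget, but need no such analysis. We anchor it near the two ends of a longest path, in two ways. The resulting counts are consecutive integers (Lemma~\ref{lemConsecutive}), so one is even, and we never have to find out which. No information about the degrees in the middle of the path is used.

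We also do without the asymmetry of involution-free trees and the passage to connected components, both of which appear in~\cite{FJ}. The only result we quote without proof is Theorem~\ref{thmIS}, which is the starting point of~\cite{FJ} as well.

\section{Modular counting complexity}

The class $\parityP$~\cite{PZ} consists of the problems of computing the parity of the number of accepting paths of a non-deterministic polynomial-time Turing machine. It contains \pcol{H} for every $H$, since a machine can guess a function $V(G)\to V(H)$ and check it. As in~\cite{FJ}, hardness and completeness refer to polynomial-time Turing reductions. We reduce from the following problem.

\prob{\pis.}{A loop-free graph $G$.}{The number of independent sets of $G$, modulo 2.}

\begin{thm}[Valiant~\cite{Val}; see also {\cite[Theorem~3.5]{Fab}}]\label{thmIS}
\pis{} is $\parityP$-complete.
\end{thm}

All congruences below are modulo 2.

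\section{Reduction by involutions}

This section recalls the reduction of Faben and Jerrum, and states their theorem.

\begin{defn}
An \emph{involution} of $H$ is an automorphism $\sigma$ of order exactly 2. Its fixed points induce a subgraph $H^\sigma$. A \emph{reduced form} of $H$ is an involution-free graph obtained from $H$ by zero or more steps of the form $K\mapsto K^\sigma$, where $\sigma$ is an involution of $K$.
\end{defn}

Each step removes vertices, so a reduced form exists. It may be empty.

\begin{lem}[{\cite[Lemma~3.3]{FJ}}]\label{lemReduce}
If $K$ is a reduced form of $H$, then $\hom(G,H)\equiv\hom(G,K)$ for every graph $G$.
\end{lem}

\begin{proof}
It suffices to consider one step. For an involution $\sigma$ of $H$, the map $\phi\mapsto\sigma\circ\phi$ pairs off the $H$-colourings of $G$, apart from those it fixes. These are exactly the $H^\sigma$-colourings.
\end{proof}

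\begin{thm}[{\cite[Theorem~3.8 and \S6]{FJ}}]\label{thmMain}
Let $H$ be a tree, or more generally a forest, and let $K$ be a reduced form of $H$. If $K$ has at most one vertex, then \pcol{H} is solvable in polynomial time. Otherwise it is $\parityP$-complete.
\end{thm}

The reduced form is unique up to isomorphism. Our proof does not need this fact, but we recover it at the end of the next section.

\section{Pinning colours to vertices}\label{secPinning}

Let $F$ be a graph and $S$ a set of pairs of its vertices, where a \emph{pair} is a two-element set. Form $F/S$ by identifying the two vertices of every pair in $S$, keeping any loops that arise and merging parallel edges. Thus $\hom(F/S,H)$ counts the $H$-colourings of $F$ in which every pair in $S$ is monochromatic.

\begin{lem}\label{lemInjective}
For any graphs $F$ and $H$, and any $U\subseteq V(F)$, the number of $H$-colourings of $F$ that are injective on $U$ is congruent to
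\begin{equation}\label{eqSum}
\sum_{S\subseteq\binom{U}{2}}\hom(F/S,H).
\end{equation}
\end{lem}

\begin{proof}
A colouring with exactly $m$ monochromatic pairs in $U$ is counted $2^m$ times, and $2^m$ is odd only for $m=0$.
\end{proof}

When $H$ is given as a subgraph of $F$, a \emph{retraction} is an $H$-colouring of $F$ that fixes every vertex of $H$. Write $\ret(F,H)$ for the number of retractions.

\begin{thm}\label{thmPinning}
Fix an involution-free graph $H$. Given a graph $F$ with $H$ as a specified subgraph, the parity of $\ret(F,H)$ can be computed in polynomial time with an oracle for \pcol{H}.
\end{thm}

\begin{proof}
The order of $\Aut(H)$ is odd, because inversion pairs off its non-identity elements. An injective homomorphism from the finite graph $H$ to itself is an automorphism. Hence the colourings of $F$ that are injective on $V(H)$ are the maps $\alpha\circ\rho$, with $\alpha\in\Aut(H)$ and $\rho$ a retraction, and each has just one such expression. Their number is therefore $|\Aut(H)|\cdot\ret(F,H)\equiv\ret(F,H)$. By Lemma~\ref{lemInjective}, this is congruent to the sum~\eqref{eqSum} with $U=V(H)$. The number of terms depends only on $H$, and each term takes one oracle call.
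\end{proof}

If $H$ is loop-free, any term in which $F/S$ has a loop is zero and can be skipped. So our hardness results also hold when instances are required to be loop-free.

As an aside, Lemma~\ref{lemInjective} gives the uniqueness of reduced forms~\cite[Theorem~3.7]{FJ}, by Lov\'asz's argument. Let $K$ and $K'$ be reduced forms of one graph. Take $F=K$ and $U=V(K)$. By Lemma~\ref{lemReduce}, the sum~\eqref{eqSum} has the same parity for target $K'$ as for target $K$, where it is congruent to the odd number $|\Aut(K)|$. So there is an injective homomorphism from $K$ to $K'$. By symmetry there is one from $K'$ to $K$, and the two finite graphs are isomorphic.

\section{Trees}

\subsection{Involution-free trees}

The first lemma is the longest-path observation of~\cite[\S5.1]{FJ}.

\begin{lem}\label{lemPath}
An involution-free forest $H$ with more than one vertex contains a path $v_0v_1\ldots v_\ell$, with $\ell\geq4$, in which $v_0$ is a leaf of $H$, and $v_1$ and $v_{\ell-1}$ have degree 2 in $H$.
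\end{lem}

\begin{proof}
There is an edge in $H$, as otherwise exchanging two vertices would be an involution. Take a longest path $v_0\ldots v_\ell$. The ends of any longest path in a forest are leaves.

Suppose $\ell\geq2$. If $v_1$ had a neighbour $u$ other than $v_0$ and $v_2$, then $uv_1\ldots v_\ell$ would also be a longest path. So $u$ would be a leaf, and exchanging $u$ and $v_0$ would be an involution. Thus $v_1$ has degree 2, and by symmetry so does $v_{\ell-1}$.

If $\ell\leq3$, the path is therefore a whole component of $H$, and reversing it is an involution. Hence $\ell\geq4$.
\end{proof}

Fix such a path. Since $H$ is a forest,
\begin{equation}\label{eqUnique}
\text{for $i\leq j$, there is exactly one walk of length $j-i$ from $v_i$ to $v_j$.}
\end{equation}
Let $c_j$ be the number of walks of length $j$ in $H$ from $v_2$ to $v_j$. The reduction will need one of these numbers to be even.

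\begin{lem}\label{lemConsecutive}
$c_{\ell-1}=c_{\ell-2}+1$.
\end{lem}

\begin{proof}
A walk counted by $c_{\ell-1}$ is, after $\ell-2$ steps, at one of the two neighbours of $v_{\ell-1}$. There are $c_{\ell-2}$ ways to reach $v_{\ell-2}$ from $v_2$ in that many steps. By~\eqref{eqUnique}, there is exactly one way to reach $v_\ell$.
\end{proof}

\begin{ex}
Let $H$ be the path $v_0\ldots v_5$ with one extra leaf attached to $v_2$. Then $H$ is involution-free, $c_3=4$ and $c_4=5$.
\end{ex}

\subsection{The reduction}

\begin{thm}\label{thmHard}
If $H$ is an involution-free forest with more than one vertex, then \pcol{H} is $\parityP$-complete.
\end{thm}

By Lemma~\ref{lemConsecutive}, we can fix $j\in\{\ell-2,\ell-1\}$ with $c_j$ even. Note that $j\geq2$. Given an instance $G$ of \pis, we construct a graph $G^*$ containing $H$, as in Figure~\ref{figGadget}.
\begin{enumerate}
\item Start with $H$. Add the vertices of $G$, without its edges, and join each of them to $v_1$.
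\item For each edge $e=\{x,y\}$ of $G$, add a vertex $s_e$ adjacent to $x$ and $y$. Join $s_e$ to $v_j$ by a path of length $j-1$ whose interior vertices are new. Call this path, including $s_e$, the \emph{tail} of $e$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.6pt}]
\node[dot,label=below:{$v_0$}] (v0) at (0,0) {};
\node[dot,label=below:{$v_1$}] (v1) at (1.5,0) {};
\node[dot,label=below:{$v_2$}] (v2) at (3,0) {};
\node[dot,label=below:{$v_j$}] (vj) at (7,0) {};
\node[dot,label=below:{$v_\ell$}] (vl) at (9,0) {};
\node[dot,label=left:{$x$}] (x) at (0.7,1.2) {};
\node[dot,label=right:{$y$}] (y) at (2.3,1.2) {};
\node[dot,label=above:{$s_e$}] (s) at (1.5,2.4) {};
\draw[very thick] (v0)--(v1)--(v2);
\draw[very thick,dotted] (v2)--(vj)--(vl);
\draw (v1)--(x)--(s)--(y)--(v1);
\draw[dashed] (s) to[bend left=25] (vj);
\node at (6.6,2.1) {length $j-1$};
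\end{tikzpicture}
\caption{The part of $G^*$ belonging to an edge $e=\{x,y\}$. The bottom path lies in $H$; the rest of $H$ is not drawn.}
\label{figGadget}
\end{figure}

For $I\subseteq V(G)$, let $m(I)$ be the number of edges of $G$ with both ends in $I$.

\begin{lem}\label{lemCount}
$\displaystyle\ret(G^*,H)=\sum_{I\subseteq V(G)}c_j^{\,m(I)}$.
\end{lem}

\begin{proof}
A retraction colours each vertex of $G$ with a neighbour of $v_1$, that is, with $v_0$ or $v_2$. Fix such an assignment, and let $I$ be the set of vertices coloured $v_2$. The tails can then be coloured independently of one another. Consider the tail of $e=\{x,y\}$.

If $x$ or $y$ has colour $v_0$, then $s_e$ must have colour $v_1$, since $v_0$ is a leaf. This colour is adjacent to both $v_0$ and $v_2$, so it is allowed. The tail must then follow a walk of length $j-1$ from $v_1$ to $v_j$, and by~\eqref{eqUnique} there is exactly one.

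If $x$ and $y$ both have colour $v_2$, then the tail may follow any walk of length $j-1$ from a neighbour of $v_2$ to $v_j$. Prefixing $v_2$ turns these into precisely the walks of length $j$ from $v_2$ to $v_j$, so there are $c_j$ of them.

The assignment therefore extends to exactly $c_j^{\,m(I)}$ retractions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmHard}]
As $c_j$ is even, a term in Lemma~\ref{lemCount} is odd exactly when $m(I)=0$. So $\ret(G^*,H)$ has the same parity as the number of independent sets of $G$. The graph $G^*$ can be built in polynomial time, so Theorem~\ref{thmPinning} reduces \pis{} to \pcol{H}. Now apply Theorem~\ref{thmIS}.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By Lemma~\ref{lemReduce}, \pcol{H} and \pcol{K} are the same problem. Being a subgraph of $H$, the graph $K$ is a forest. If it has more than one vertex, Theorem~\ref{thmHard} applies. If it has one vertex, then $\hom(G,K)$ is 1 when $G$ has no edges, and 0 otherwise. If it is empty, then $\hom(G,K)$ is 1 when $G$ has no vertices, and 0 otherwise.
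\end{proof}

\section{Other graphs}

The hardness proof used the absence of cycles only to find the path of Lemma~\ref{lemPath} and to justify~\eqref{eqUnique}. It therefore applies unchanged to any loop-free, involution-free graph that contains such a path as the unique shortest path between its ends. The rest of the graph is arbitrary, and may for instance contain 4-cycles. These cases are already covered by the theorem of Bulatov and Kazeminia~\cite{BK}. Our argument depends on the vertices of degree 2 at the two ends of the path, and we do not know whether it can be used to shorten the proof of their general result.

\end{document}
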